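# Term-Indexed Schemas for Bundled First-Order Modal Logic over Constant Domains

Claude

*Autonomous unpublished manuscript*

## Abstract

First-order modal logic remains undecidable under severe restrictions on predicates and variables. Bundled fragments restrict neither. They require instead that each quantifier stand next to a modality, as in the *de re* pattern $\exists x\Box$ and the *de dicto* pattern $\Box\exists x$. Over constant domains, decidability has remained open for two of these fragments: the one built from $\Box\exists$, and its extension by $\exists\Box$.

This paper proves both decidable. It treats the successors of a world as instances of finitely many schemas, indexed by first-order terms. Reduction rules turn a modal formula into a second-order sentence about unary functions, which is decided with tree automata. The method covers a larger fragment of term-modal logic, with quantification over agents and non-rigid names.

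As to complexity, both fragments are Tower-complete, and both become undecidable when equality is added. This completes the classification of bundled fragments over constant domains.

## 1 Introduction

Few restrictions that make first-order logic decidable survive the addition of a modality. First-order modal logic is undecidable with unary predicates only [8], and with two variables only [7]. The best-known remedy is *monodicity*, which allows at most one free variable under a modality [20]. It excludes simple statements such as "it is known that some road leads from $x$ to $y$".

*Bundled fragments* [19, 13, 10] admit such statements. They allow any predicates and any number of variables, but a quantifier may occur only in a chosen selection of the bundles $\exists\Box$, $\Box\exists$, $\forall\Box$ and $\Box\forall$. Over constant domains, $\exists\Box$ alone is PSpace-complete, while each of $\forall\Box$ and $\Box\forall$ is undecidable [13, 10]. Liu, Padmanabha, Ramanujam and Wang [10] showed that $\Box\exists$ lacks the finite model property, and left its decidability open, with or without $\exists\Box$. They also left one case open over increasing domains, which Joshi and Padmanabha [6] have since settled.

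This paper settles the constant-domain cases. Its method has a parallel in the dynamic term-modal logic of Liberman, Achen and Rendsvig [9]. There, modalities are indexed by terms, and a single schema with parameters describes a family of actions over a domain of any size. We describe the *successors of a world* in a similar way. Each diamond becomes a schema, and each tuple of parameters names one successor. Quantification over worlds is thereby replaced by quantification over the domain.

The first contribution is a decision procedure for what we call *shielded* formulas of term-modal logic. These include both open fragments. In negation normal form they allow six of the eight ways of pairing a quantifier with a modality, and adding either of the other two gives undecidability.

The second contribution is a matching lower bound. The $\Box\exists$ fragment is Tower-hard with three variables and three unary predicates. Exchanging the order of $\exists$ and $\Box$ thus takes satisfiability from polynomial space to beyond every elementary bound.

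Section 2 gives an example that shows the difficulty. Section 3 defines the languages, and Section 4 introduces schemas and reduction rules. Section 5 states the main results. Section 6 reviews earlier work and Section 7 concludes. Proofs are collected in Appendix A.

## 2 A Running Example

Suppose that each person forwards rumours to one contact. Read $\mathsf S(x)$ as "$x$ starts the rumour" and $\mathsf G(x)$ as "$x$ gets the rumour", and consider

$$\rho:=\Diamond\forall x\Big(\Box\exists y\,\Box\big(\mathsf G(y)\vee(\neg\mathsf S(x)\wedge\neg\mathsf G(x))\big)\ \wedge\ \Diamond\forall z\,\Diamond\big(\mathsf S(z)\wedge\neg\mathsf G(z)\big)\Big).$$

Its quantifiers occur only in $\Box\exists$ and the dual $\Diamond\forall$. Let $w$ be a world that witnesses $\Diamond\forall z$. Then:

- Every person $a$ has a contact $f(a)$. In each successor of $w$, if $a$ starts or gets the rumour, then $f(a)$ gets it.
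- For every person $b$, there is a successor of $w$ in which $b$ starts the rumour and does not get it back.

Hence $f$ has no cycles, and the domain is infinite. The formula is satisfiable: take $\mathbb N$ as both the domain and the set of worlds, let every world see every world, and put $\mathsf S=\{b\}$ and $\mathsf G=\{n:n>b\}$ at world $b$.

The constant domain matters here. The contact $f(a)$ is chosen at $w$, but it also falls under the quantifier $\forall x$ of an *earlier* world. A model therefore cannot be completed one world at a time from the root.

## 3 Language and Models

**Definition 1.** *Terms* are built from variables, constants and unary function symbols. Relation symbols $r$ may have any arity, and there is no equality. *Formulas* are given by

$$\varphi::=r(\bar t)\mid\neg r(\bar t)\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\varphi\mid\forall x\varphi\mid\Box_t\varphi\mid\Diamond_t\varphi .$$

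General negation, $\to$, $\leftrightarrow$ and $\top$ are the usual abbreviations.

**Definition 2.** A *model* $M=(D,W,R,I)$ has a non-empty domain $D$, a non-empty set of worlds $W$, and a relation $R_a\subseteq W\times W$ for each $a\in D$. At each world, $I$ interprets all symbols over $D$, with functions total. Quantifiers range over $D$. The formula $\Box_t\varphi$ holds at $w$ if $\varphi$ holds at all $R_a$-successors of $w$, where $a$ is the value of $t$ at $w$. The operator $\Diamond_t$ is dual.

This is a one-sorted, equality-free version of the semantics of [9]. Call a formula *ordinary* if one constant indexes all its modalities and all its other terms are variables. We then omit the index. Ordinary formulas are those of first-order modal logic, with the usual constant-domain semantics.

For comparison, we also interpret ordinary formulas over *increasing domains*. There, quantifiers range over a non-empty local domain, which may grow along the accessibility relation. Domains are constant unless stated otherwise.

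**Definition 3.** For $B\subseteq\{\exists\Box,\Box\exists,\forall\Box,\Box\forall\}$, the *bundled fragment* $\mathcal L(B)$ consists of the ordinary formulas built from atoms by Boolean connectives, $\Box$, and the bundles in $B$.

From now on, "subformula" means an occurrence of a subformula, and bound variables are tacitly renamed apart.

**Definition 4.** A *diamond block* is a subformula $\forall\bar z\,\Diamond_t\chi$, with $\bar z$ possibly empty. A subformula $\forall z\psi$ that is not a diamond block is *loose*.

A variable is *frozen* at a subformula $\psi$ of $\varphi$ if it is free in $\varphi$, or if a diamond lies between its quantifier and $\psi$. The formula $\varphi$ is *shielded* if, for every loose subformula, all free variables of that subformula are frozen at it.

**Example 1.** Every formula built from literals by $\wedge,\vee,\Box_t,\Diamond_t$ and the six pairs

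$$\exists x\Box_t,\quad \Box_t\exists x,\quad \exists x\Diamond_t,\quad \Diamond_t\exists x,\quad \forall x\Diamond_t,\quad \Diamond_t\forall x$$

is shielded, since its loose subformulas come directly after diamonds. This includes all of $\mathcal L(\exists\Box,\Box\exists)$, and in particular $\rho$. All one-variable formulas are shielded too. So is $\forall x\psi$ whenever $\psi$ has no universal quantifier.

## 4 Successor Representation

### 4.1 The Choice Language

The reduction targets a language without modalities. It has its own unary predicate symbols $Q$ and unary function symbols $f$. Its terms $s$ are built from variables by these function symbols.

**Definition 5.** *Choice formulas* are given by

$$\Theta::=\top\mid\bot\mid Q(s)\mid\neg Q(s)\mid s\neq s'\mid\Theta\wedge\Theta\mid\Theta\vee\Theta\mid\exists p\,\Theta\mid\forall p\,\Theta\mid\exists Q\,\Theta\mid\exists f\,\Theta .$$

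Here $p$ ranges over elements, $Q$ over all subsets and $f$ over all unary functions. A *condition* is a finite conjunction of formulas $Q(s)$, $\neg Q(s)$ and $s=s'$.

If $\gamma$ is a condition, then $\gamma\to\Theta$ can be written as a choice formula. A *structure* $\mathfrak A$ is a non-empty set $A$ with an interpretation of the free symbols under consideration, including free variables.

### 4.2 Schemas

Fix a shielded formula $\varphi$ and a new variable $x^\star$. For an expression $e$, let $e[p]$ be the result of replacing $x^\star$ by $p$.

**Definition 6.** A *schema* is a triple $(\gamma,\psi,\sigma)$, where

1. $\gamma$ is a condition;
2. $\psi$ is a subformula of $\varphi$;
3. $\sigma$ maps the free variables of $\psi$ to terms of the choice language, and $x^\star$ does not occur in $\sigma(z)$ when $z$ is frozen at $\psi$.

Let $\mathfrak A$ interpret all symbols of $\gamma$ and $\sigma$ other than $x^\star$. A pointed model $(M,w)$ with domain $A$ *meets* the schema if, for every value of $x^\star$ satisfying $\gamma$, the formula $\psi$ holds at $w$ when each $z$ takes the value of $\sigma(z)$.

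A schema may thus have many parameters, but only $x^\star$ ranges over the domain. Shielding ensures that one such variable always suffices.

### 4.3 Reduction Rules

For a finite set $\Gamma$ of schemas, we define a choice formula $\langle\Gamma\rangle$ that says that $\Gamma$ can be met. If a row of Table 1 applies to some schema, we use it, choosing in any fixed order. The symbols $Q$, $f$ and $p$ are fresh.

| Schema $\delta$ | Definition of $\langle\Gamma,\delta\rangle$ |
|---|---|
| $(\gamma,\psi_1\wedge\psi_2,\sigma)$ | $\langle\Gamma,(\gamma,\psi_1,\sigma),(\gamma,\psi_2,\sigma)\rangle$ |
| $(\gamma,\psi_1\vee\psi_2,\sigma)$ | $\exists Q\,\langle\Gamma,(\gamma\wedge Q(x^\star),\psi_1,\sigma),(\gamma\wedge\neg Q(x^\star),\psi_2,\sigma)\rangle$ |
| $(\gamma,\exists z\psi,\sigma)$ | $\exists f\,\langle\Gamma,(\gamma,\psi,\sigma\cup\{z\mapsto f(x^\star)\})\rangle$ |
| $(\gamma,\forall z\psi,\sigma)$, loose | $\exists Q\,\big(\forall x^\star\forall p\,(\gamma\to Q(p))\wedge\langle\Gamma,(Q(x^\star),\psi,\sigma\cup\{z\mapsto x^\star\})\rangle\big)$ |

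*Table 1: Reduction rules within one world.*

When no row applies, only literals, boxes and diamond blocks remain, and the following rule is used.

**Definition 7 (Successor rule).** Give each constant of $\varphi$ a fresh variable as its *copy*, and each function symbol of $\varphi$ a fresh function symbol. Let $t^\sigma$ be the term $t$ with these symbols replaced by their copies and its variables replaced according to $\sigma$.

For $\delta=(\gamma,\forall\bar z\Diamond_t\chi,\sigma)\in\Gamma$, take fresh variables $p,\bar q$, put $\sigma'=\sigma[p]\cup\{\bar z\mapsto\bar q\}$, and let

$$\Gamma_\delta=\{(\top,\chi,\sigma')\}\ \cup\ \{(\gamma_1\wedge t_1^{\sigma_1}=t^{\sigma'},\ \chi_1,\ \sigma_1):(\gamma_1,\Box_{t_1}\chi_1,\sigma_1)\in\Gamma\}.$$

Then $\langle\Gamma\rangle$ is the conjunction of the following formulas, preceded by existential quantifiers for the copies.

- **(S1)** For each such $\delta$, the formula $\forall p\forall\bar q\,(\gamma[p]\to\langle\Gamma_\delta\rangle)$.
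- **(S2)** For all $(\gamma_1,r(\bar t),\sigma_1)$ and $(\gamma_2,\neg r(\bar u),\sigma_2)$ in $\Gamma$, the formula
$$\forall p\forall p'\Big(\gamma_1[p]\wedge\gamma_2[p']\to\bigvee_i t_i^{\sigma_1}[p]\neq u_i^{\sigma_2}[p']\Big).$$

**Remark 1.** In (S1), the terms $p,\bar q$ index the successors, even when $\varphi$ is ordinary. The equation in $\Gamma_\delta$ resembles an edge-condition of [9]: it selects the instances of a box that pass along the new edge. It occurs only in antecedents, so the result is a choice formula.

**Proposition 1.** $\mathfrak A\vDash\langle\Gamma\rangle$ if and only if some pointed model with domain $A$ meets every schema in $\Gamma$.

**Example 2.** After removing vacuous quantifiers and trivial conditions, the rules turn $\rho$ into

$$\exists f\,\forall q\,\exists Q\,\forall p\forall p'\Big((\neg Q(p)\to q\neq p)\wedge(Q(p)\to f(p)\neq q)\wedge(Q(p)\wedge\neg Q(p')\to f(p)\neq p')\Big).$$

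The set $Q$ contains $q$, is closed under $f$, and contains no preimage of $q$. So the sentence says that some function has no cycles.

## 5 Decidability and Complexity

Tower is the class of problems solvable in time bounded by a tower of exponentials whose height is elementary in the input size. Hardness is under elementary reductions [15].

### 5.1 Upper Bound

In a choice formula, function quantifiers and universal quantifiers may alternate any number of times. The language is nevertheless decidable.

**Theorem 1.** Whether a choice sentence $\Theta$ is true in a countably infinite set is decidable, in time bounded by a tower of exponentials of height $O(|\Theta|)$.

**Theorem 2 (Decidability).** Satisfiability of shielded formulas is decidable and belongs to Tower. The same holds over reflexive models and over serial models.

### 5.2 Lower Bound and Classification

**Theorem 3 (Hardness).** Satisfiability of $\mathcal L(\Box\exists)$ is Tower-hard, already for sentences with three variables and three unary predicates. The same holds over reflexive models and over serial models.

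Together with the results of [13, 10] listed in Table 2, these theorems give the classification.

**Corollary 1.** Over constant domains, $\mathcal L(B)$ is decidable if and only if $B\subseteq\{\exists\Box,\Box\exists\}$. Both $\mathcal L(\Box\exists)$ and $\mathcal L(\exists\Box,\Box\exists)$ are Tower-complete.

| Bundles | Satisfiability | Source |
|---|---|---|
| any set containing $\forall\Box$ | undecidable | [13] |
| any set containing $\Box\forall$ | undecidable | [10] |
| $\exists\Box$ | PSpace-complete | [13] |
| $\Box\exists$ | Tower-complete | this paper |
| $\exists\Box$ and $\Box\exists$ | Tower-complete | this paper |

*Table 2: Bundled fragments over constant domains.*

### 5.3 Increasing Domains and Equality

The same arguments give the exact complexity of the problem shown decidable in [6].

**Proposition 2.** Satisfiability of $\mathcal L(\exists\Box,\Box\exists)$ over increasing domains is Tower-complete.

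The absence of equality in Theorem 2 is necessary.

**Proposition 3.** With equality, satisfiability of $\mathcal L(\Box\exists)$ over constant domains is undecidable.

## 6 Related Work

### 6.1 Bundled Fragments

Wang [19] introduced the bundle $\exists x\Box$ to express knowing what, how and who. Padmanabha, Ramanujam and Wang [13] compared it with $\forall x\Box$ over both kinds of domain. Liu et al. [10] considered all combinations of the four bundles and isolated the open cases. Joshi and Padmanabha [6] is the closest predecessor, since it decides a bundled fragment without the finite model property. It concerns increasing domains, where a witness introduced at a later world is not subject to earlier universal quantifiers.

The monodic fragments of Wolter and Zakharyaschev [20] also rest on passing only unary information between worlds. Shielded formulas allow many free variables under a modality. Apart from frozen parameters, however, these are all functions of one variable.

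### 6.2 Term-Modal Logic

Term-modal logics were developed by Fitting, Thalmann and Voronkov [5]. Decidable fragments were found by Orlandelli and Corsi [11] and by Padmanabha and Ramanujam [12]. Liberman, Achen and Rendsvig [9] prove decidability for domains of a fixed finite size. Theorem 2 bounds neither the domain nor the number of variables.

From [9] we take the term-modal semantics and the notation $x^\star$. Like us, its authors use parametrised schemas, conditions in a distinguished variable, and the strategy of removing operators by reduction. Their reduction axioms eliminate actions and keep the modalities. The rules of Section 4 eliminate the modalities, at the price of second-order quantifiers. No theorem of [9] is used in our proofs.

### 6.3 Unary Functions and Trees

Deciding equality-free logic with unary functions by passing to free structures and applying Rabin's theorem [14] is classical; see [3]. The new difficulty is that functions are chosen *after* universal quantifiers, and must take their values in a structure that is already fixed.

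Our treatment of it is related to the tree iteration of Shelah, Stupp and Muchnik; see Walukiewicz [18]. Summarising part of a run by its exit states and priorities is a standard device from parity games. The lower bound uses Stockmeyer's theorem [16]. Non-elementary growth from nested monadic quantification with parameters also appears in the query containment results of Bourhis, Krötzsch and Rudolph [4].

## 7 Final Remarks

Three questions are not answered here.

1. *Finite domains.* The proof of Theorem 1 makes infinitely many copies of every element. It does not decide satisfiability over finite domains.
2. *Transitive frames.* The reduction relies on bounded modal depth, so it does not cover K4 or S4. It cannot extend to S5, where $\mathcal L(\exists\Box)$ is already undecidable [19].
3. *Fixed modal depth.* We have not determined the exact complexity at each depth.

The paper establishes the following.

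1. *A complete classification.* The two remaining bundled fragments over constant domains are decidable and Tower-complete.
2. *A decidable term-modal language.* Shielded formulas are decidable with unboundedly many agents, relations of any arity, and non-rigid constants and unary functions.

## Appendix A: Proof Appendix

### A.1 Correctness of the Reduction

*Proof of Proposition 1.* Each rule lowers the total length of the subformulas in $\Gamma$, and we argue by induction on this number. Clause 3 of Definition 6 is preserved: variables become frozen only on passing a diamond, and $\sigma'$ does not contain $x^\star$.

The rule for $\wedge$ is immediate. For $\vee$, the set $Q$ records the values of $x^\star$ at which the first disjunct holds. For $\exists z$, the function $f$ picks a witness for each value satisfying $\gamma$, and is arbitrary elsewhere.

For a loose $\forall z\psi$, all free variables are frozen, so its truth under $\sigma$ does not depend on $x^\star$. If some value of $x^\star$ satisfies $\gamma$, the rule forces $Q=A$, and the old and new schemas say the same. Otherwise the old schema is vacuous, and $Q=\emptyset$ makes the new one vacuous too.

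Now consider the successor rule. Suppose $(M,w)$ meets $\Gamma$, and interpret the copies as the original symbols are interpreted at $w$. Then (S2) holds, as no tuple lies both inside and outside a relation. Given $\delta$ and values of $p,\bar q$ satisfying $\gamma[p]$, let $a$ be the value of $t^{\sigma'}$. The diamond block provides an $R_a$-successor $w'$ at which $\chi$ holds under $\sigma'$. Every required instance of a box with index value $a$ applies to $w'$. So $(M,w')$ meets $\Gamma_\delta$, and (S1) follows by induction.

Conversely, suppose (S1) and (S2) hold for some interpretation of the copies. For every $\delta$ and all values of $p,\bar q$ satisfying $\gamma[p]$, induction gives a pointed model with domain $A$ that meets $\Gamma_\delta$. Make their sets of worlds disjoint and take the union. Add a new world $w$, with an $R_a$-edge to each designated world, where $a$ is the corresponding value of $t^{\sigma'}$. Truth at the old worlds is unchanged.

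At $w$, interpret constants and functions by their copies. Let each relation hold of exactly the tuples that positive literal schemas require. By (S2), the negative literal schemas are met. The diamond schemas are met by construction. Finally, take an instance of a box schema with index value $a$. At each $R_a$-successor of $w$, this instance satisfies the corresponding condition in $\Gamma_\delta$, so its body holds there. ∎

### A.2 Deciding the Choice Language

A *vocabulary* $\tau=(F,P,X)$ consists of finite sets of unary function symbols, unary predicate symbols and variables. We assume that no quantifier rebinds a symbol already in use.

**Lemma 1 (Lifting).** Let $h:\mathfrak B\to\mathfrak A$ be a surjection between $\tau$-structures. Suppose that $h$ commutes with the functions, preserves the values of the variables, and satisfies $Q^{\mathfrak B}=h^{-1}(Q^{\mathfrak A})$ for $Q\in P$. Then every choice formula true in $\mathfrak A$ is true in $\mathfrak B$.

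*Proof.* Use induction on the formula. Predicate literals have the same truth value on both sides. Terms with different values in $\mathfrak A$ have different values in $\mathfrak B$. The connectives are immediate. For $\forall p$, match $b\in B$ with $h(b)$. For the existential quantifiers, fix $e:A\to B$ with $h\circ e=\mathrm{id}$. Witnesses $a$, $Q$ and $f$ in $\mathfrak A$ lift to $e(a)$, $h^{-1}(Q)$ and $e\circ f\circ h$, and the hypotheses on $h$ continue to hold. ∎

#### Forests and Tests

A *$\tau$-tree* is a labelling of $F^*$ by subsets of $P\cup X$. The function $f$ sends the node $u$ to $uf$. Variables occurring in labels are called *marks*. Write $t/u$ for the subtree of $t$ at $u$, with all marks erased.

A *forest* is a $\tau$-structure that is a disjoint union of countably many $\tau$-trees, its *components*. Each variable thus marks exactly one node. A forest is *rich* if, for every component $t$ and node $u$, infinitely many components equal $t/u$.

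For a given forest, let $C$ be the set of trees that occur as components, and let $U\subseteq C$ be the set of unmarked ones. A rich forest is determined up to isomorphism by $C$: each marked member occurs once, and each unmarked member infinitely often.

A set of trees is *regular* if a nondeterministic parity tree automaton recognises it. A branch is accepting if the largest priority occurring infinitely often on it is even. We use the following standard form of Rabin's theory [14, 17]. Acceptance by an automaton can be expressed in monadic second-order logic with a fixed number of quantifier blocks. Conversely, a monadic formula with a fixed number of blocks can be converted into an automaton in elementary time. Every language constructed below is defined from previously given automata by a formula with a fixed number of blocks.

**Definition 8.** A *test* is a Boolean combination of statements "$C\cap L\neq\emptyset$", where each $L$ is a regular language given by an automaton.

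The *colours* of a test are the cells of the partition of all trees generated by its languages and by the languages "mark $x$ occurs", for $x\in X$. The *palette* of a forest is the set of colours that meet $C$.

The palette determines whether a forest passes the test, and "the palette is $S$" is itself a test. Each colour has a definite set of marks. Distinct colours in a palette have no mark in common.

#### Adding One Symbol

Let $\tau'$ be $\tau$ with one new predicate or function symbol. Forgetting that symbol turns a $\tau'$-tree into a disjoint union of $\tau$-trees, its *pieces*. For a new predicate there is one piece. For a new function $f$, there is a piece rooted at the empty word and a piece rooted at each word ending in $f$.

The piece at the empty word is the *top*. A $\tau'$-tree is a *$U$-extension* of $t$ if its top is $t$ and all its other pieces belong to $U$.

**Lemma 2 (Extension).** Let $L'$ be a regular language of $\tau'$-trees. The following statements are equivalent to tests over $\tau$, computable in elementary time:

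- some $t\in C$ has a $U$-extension in $L'$;
- every $t\in C$ has a $U$-extension in $L'$.

*Proof.* For a new predicate, the trees with an extension in $L'$ form a projection of $L'$, which is regular and independent of $U$.

Suppose the new symbol is a function $f$. Fix an automaton for $L'$ with initial state $q_0$. A *local run from $q$* on a $\tau$-tree assigns states to all nodes $u$ and $uf$ with $u\in F^*$. It must assign $q$ to the root, obey the transitions at every $u\in F^*$, and be accepting on every infinite branch inside $F^*$. Its *exit set* is

$$E=\{(\text{state at }uf,\ \text{largest priority on the path from the root to }u):u\in F^*\}.$$

The *profile* of a tree is the set of pairs $(q,E)$ for which it has a local run from $q$ with exit set $E$. There are elementarily many profiles, and the trees with a given profile form a regular language.

Given a profile $\pi$ and a set $\Pi$ of profiles, consider the following finite parity game. Builder first picks some $(q_0,E)\in\pi$. Challenger then picks $(q,m)$ from the current exit set, Builder answers with some $(q,E')\in\bigcup\Pi$, and so on. Builder loses if she cannot move. She wins an infinite play if the largest $m$ picked infinitely often is even.

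Let $\pi$ be the profile of $t$, and $\Pi$ the set of profiles of members of $U$. We claim that $t$ has a $U$-extension in $L'$ exactly when Builder wins.

Given an extension with an accepting run, Builder announces the exit set of the current piece. She then moves to the piece below an exit that realises Challenger's pair. The play traces a branch of the run, so she wins.

Conversely, given a winning strategy, start with $t$ and a local run realising her first move. At every exit, attach a tree from $U$ with a local run realising her answer to that exit's pair. Continue in the same way below. This produces a $U$-extension and a run on it. A branch that eventually stays in one piece is accepting by the definition of a local run. Every other branch corresponds to a play of the strategy, and is accepting too. The claim follows.

Let $L_\Pi$ be the regular set of trees from whose profile Builder wins with $\Pi$. The first statement is the disjunction, over all $\Pi$, of "$U$ realises exactly the profiles in $\Pi$, and $C$ meets $L_\Pi$". For the second, replace the last clause by "$C$ misses the complement of $L_\Pi$". Since being unmarked is regular, both are tests. ∎

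#### Eliminating the Quantifiers

**Lemma 3 (Elimination).** For every choice formula $\Theta$ over $\tau$, one can compute a test that is equivalent to $\Theta$ on rich forests.

*Proof.* We use induction on $\Theta$. An atom $Q(s)$ or $s=s'$ holds just when some component contains the relevant marks and satisfies the atom. This is a test. Tests are closed under Boolean operations, which covers literals, $\wedge$ and $\vee$.

*First-order quantifiers.* Let $\beta$ be a test over $\tau$ extended by a variable $p$. Adding the mark $p$ to a rich forest leaves it rich. Suppose that the forest has palette $S$, in the colours of $\beta$, and that adding $p$ changes the colour of one component from $c$ to $c'$. The new palette is $(S\setminus\{c\})\cup\{c'\}$ if $c$ has marks, and $S\cup\{c'\}$ otherwise.

Hence $\exists p\,\beta$ is a disjunction over the triples $(S,c,c')$ whose new palette passes $\beta$. Each disjunct says that the palette is $S$, and that some component of colour $c$ acquires colour $c'$ when $p$ is placed at a suitable node. This is a test. For $\forall p\,\beta$, negate the test for $\exists p\,\neg\beta$.

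*Second-order quantifiers.* Consider $\exists\xi\,\Theta$, where $\xi$ is a predicate or function symbol. Let $\tau'$ be $\tau$ extended by $\xi$, and let $\beta$ be the test for $\Theta$. For a set $S$ of colours of $\beta$, call a $\tau'$-tree $t'$ *$S$-good* if $t'$ and all trees $t'/u$ have colours in $S$. This property is regular.

We claim that a rich $\tau$-forest $\mathfrak F$ satisfies $\exists\xi\,\Theta$ if and only if there is a set $S$ such that:

1. $S$ passes $\beta$, and distinct colours in $S$ have no mark in common;
2. every $t\in C$ has an $S$-good $U$-extension;
3. for every $c\in S$, some $t\in C$ has an $S$-good $U$-extension of colour $c$.

By Lemma 2, the claim provides the required test.

($\Rightarrow$) Expand $\mathfrak F$ by a witness for $\xi$, obtaining $\mathfrak A$. For $a\in A$ and a word $u$ of function symbols of $\tau'$, let $a\cdot u$ be the result of applying these symbols to $a$ in order. Let $t_a$ be the unmarked $\tau'$-tree whose node $u$ carries the predicates of $a\cdot u$.

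Form $\mathfrak F'$ from countably infinitely many copies of $t_a$ for each $a$. For every marked component of $\mathfrak F$, with root $b$, put its marks at the same addresses in one of the copies made for $b$. The forest $\mathfrak F'$ is rich, because $t_a/u=t_{a\cdot u}$.

Send the node $u$ of each copy made for $a$ to $a\cdot u$. This map satisfies the hypotheses of Lemma 1, so $\mathfrak F'\vDash\Theta$. By induction, the palette $S$ of $\mathfrak F'$ satisfies (1). By richness, all components of $\mathfrak F'$ are $S$-good.

Each piece of $t_a$ is a subtree of a component of $\mathfrak F$ with marks erased, and so lies in $U$. Thus every component of $\mathfrak F'$ is a $U$-extension of a member of $C$. Moreover, every member of $C$ is the top of some component of $\mathfrak F'$. This gives (3) and (2).

($\Leftarrow$) Choose one extension as in (2) for each $t\in C$, and one as in (3) for each unmarked colour in $S$. Let $\mathfrak F'$ consist of one copy of each chosen marked tree, together with countably infinitely many copies of $t'/u$ for every chosen tree $t'$ and node $u$. This is a rich $\tau'$-forest.

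Its palette is contained in $S$ by goodness, and contains every unmarked colour of $S$. Let $c\in S$ be marked. By (3), it has the same marks as some $t\in C$. The extension chosen for $t$ has a colour in $S$ with these marks, and by (1) that colour is $c$. So the palette is $S$, and $\mathfrak F'\vDash\Theta$ by induction.

Now forget $\xi$ in $\mathfrak F'$. The marked pieces are exactly the marked members of $C$. Every other piece has the form $t/u$ with $t\in C$, and so lies in $U$. Every $t\in U$ occurs infinitely often, as the top of its chosen extension. The resulting forest is therefore isomorphic to $\mathfrak F$. Transporting $\xi$ along the isomorphism gives $\mathfrak F\vDash\exists\xi\,\Theta$. ∎

*Proof of Theorem 1.* Over the empty vocabulary there is only one tree, a single unlabelled node, and a countably infinite set is a rich forest. Compute the test for $\Theta$ and evaluate it on this forest.

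There are at most $|\Theta|$ induction steps. The cost of each is bounded by one fixed elementary function of $|\Theta|$ and the sizes of the tests already computed. This gives a tower of height $O(|\Theta|)$. ∎

### A.3 Decidability of Shielded Formulas

*Proof of Theorem 2.* Let $\Theta_\varphi$ be the existential closure of $\langle(\top,\varphi,\mathrm{id})\rangle$. The recursion defining it has depth and branching at most $|\varphi|$, so it is computable in elementary time. By Proposition 1, $\Theta_\varphi$ is true in a set $A$ exactly when $\varphi$ is satisfiable with domain $A$.

The semantics of Definition 2 is expressible in two-sorted first-order logic. By the Löwenheim–Skolem theorem, a satisfiable formula therefore has a model with a finite or countably infinite domain. Such a domain is a surjective image of $\mathbb N$. By Lemma 1, $\varphi$ is satisfiable if and only if $\mathbb N\vDash\Theta_\varphi$. Now apply Theorem 1.

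For reflexive models, recursively replace $\Box_t\psi$ by $\psi\wedge\Box_t\psi$. For serial models, replace it by $\Diamond_t\top\wedge\Box_t\psi$. The new formula is shielded, and equivalent to the old one on the class in question.

Conversely, take any model of the new formula. In the reflexive case, add all loops. In the serial case, add an $R_a$-loop at each world without an $R_a$-successor. By induction, whenever a translated subformula held before, the original subformula holds afterwards. Indeed, diamonds keep their witnesses, and the added conjunct takes care of each box. ∎

### A.4 The Lower Bound

*Star-free expressions* over $\{0,1\}$ are built from $\emptyset,\varepsilon,0,1$ by union, concatenation and complement. Deciding whether such an expression denotes $\{0,1\}^*$ is Tower-hard [16, 15].

For each expression $E$ we define formulas $\mathsf{In}_E(x,y)$ and $\mathsf{Out}_E(x,y)$ of $\mathcal L(\Box\exists)$, using unary relation symbols $Q,Q_0,Q_1$. Abbreviate $Q_0(z)\wedge Q_1(z)$ by $N(z)$, and let $i\in\{0,1\}$.

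$$
\begin{aligned}
\mathsf{Out}_\emptyset&:=Q(x)\vee\neg Q(x)\\
\mathsf{In}_\emptyset&:=\Diamond\forall z\big(Q(x)\wedge\neg Q(y)\wedge(Q(z)\to N(z))\big)\\
\mathsf{Out}_\varepsilon&:=\Diamond(Q(x)\wedge\neg Q(y))\\
\mathsf{In}_\varepsilon&:=\Diamond\forall z\big(N(x)\wedge\neg Q(y)\wedge(Q(z)\to N(z))\big)\\
\mathsf{Out}_i&:=\Diamond(Q_i(x)\wedge\neg Q(y))\\
\mathsf{In}_{\neg E}&:=\mathsf{Out}_E,\qquad \mathsf{Out}_{\neg E}:=\mathsf{In}_E\\
\mathsf{In}_{E\cup F}&:=\mathsf{In}_E\vee\mathsf{In}_F,\qquad \mathsf{Out}_{E\cup F}:=\mathsf{Out}_E\wedge\mathsf{Out}_F\\
\mathsf{Out}_{EF}&:=\Diamond\forall z\big(\mathsf{Out}_E(x,z)\vee\mathsf{Out}_F(z,y)\big)\\
\mathsf{In}_{EF}&:=\Diamond\forall z\Big(Q(x)\wedge\big(Q(z)\to(\mathsf{In}_E(x,z)\wedge\mathsf{In}_F(z,y))\vee(\mathsf{Out}_\varepsilon(z,y)\wedge N(z))\big)\Big)\\
\mathsf{In}_i&:=\mathsf{Out}_\varepsilon\wedge\mathsf{Out}_{(1-i)\cdot\neg\emptyset}\wedge\mathsf{Out}_{i\cdot\neg\varepsilon}
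\end{aligned}
$$

The last line is not circular, as its right side unfolds without using $\mathsf{In}_0$ or $\mathsf{In}_1$. Its three expressions together denote the complement of $\{i\}$, so in both lemmas below this case follows from the others. The formulas have linear size, and three variables suffice if they are reused.

**Lemma 4.** Let $D_0$ be a subset of the domain at a world $w$, and let $s_0,s_1:D_0\to D_0$. Suppose that $Q_i(a)\leftrightarrow Q(s_i(a))$ holds, for both $i$ and all $a\in D_0$, at every world within $d$ steps of $w$. Write $a\cdot u$ for the result of applying the maps along the word $u$. For formulas of modal depth at most $d$ and $a\in D_0$:

- if $\mathsf{In}_E(a,a\cdot u)$ holds at $w$, then $u\in L(E)$;
- if $\mathsf{Out}_E(a,a\cdot u)$ holds at $w$, then $u\notin L(E)$.

*Proof.* We use induction on the definitions. In a world witnessing $\mathsf{In}_\emptyset(a,a\cdot u)$, the set $Q\cap D_0$ contains $a$ and is closed under both maps. It then contains $a\cdot u$, a contradiction. The same reasoning refutes $\mathsf{In}_\varepsilon$ when $u\neq\varepsilon$. The formulas $\mathsf{Out}_\varepsilon(a,a)$ and $\mathsf{Out}_i(a,a\cdot i)$ are false. The cases of $\mathsf{Out}_\emptyset$, complement and union are immediate.

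For $\mathsf{Out}_{EF}$, take any factorisation $u=u_1u_2$ and put $z=a\cdot u_1$. Then $u_1\notin L(E)$ or $u_2\notin L(F)$.

For $\mathsf{In}_{EF}$, work in the witnessing world and let $z=a\cdot u_1$ run through the prefixes $u_1$ of $u$. Initially $Q(z)$ holds, and it passes to the next prefix as long as the second disjunct holds. That disjunct fails at $u_1=u$. So the first disjunct holds at some prefix, which gives $u\in L(EF)$. ∎

The *standard model* has domain $\{0,1\}^*$. Its worlds are all subsets $Y$ of the domain, and every world sees every world. At $Y$, put $Q=Y$ and $Q_i=\{a:ai\in Y\}$.

**Lemma 5.** At every world of the standard model:

- $\mathsf{In}_E(a,b)$ holds unless $b=au$ with $u\notin L(E)$;
- $\mathsf{Out}_E(a,b)$ holds unless $b=au$ with $u\in L(E)$.

*Proof.* For $\mathsf{In}_\emptyset$, $\mathsf{In}_\varepsilon$, $\mathsf{Out}_\varepsilon$ and $\mathsf{Out}_i$, use the worlds $a\{0,1\}^*$, $a\{0,1\}^+$, $\{a\}$ and $\{ai\}$ respectively. Complement and union follow by induction, since at most one $u$ satisfies $b=au$.

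If $\mathsf{Out}_{EF}(a,b)$ fails, then $\mathsf{Out}_E(a,c)$ and $\mathsf{Out}_F(c,b)$ both fail for some $c$. By induction, $b\in aL(EF)$.

For $\mathsf{In}_{EF}$, suppose first that $a$ is not a prefix of $b$. In the world $Y=a\{0,1\}^*$, the second disjunct holds for every $z\in Y$. Otherwise let $b=au_1u_2$ with $u_1\in L(E)$ and $u_2\in L(F)$, and take

$$Y=a\{0,1\}^*\setminus au_1\{0,1\}^+.$$

The first disjunct holds at $z=au_1$. Every other $z\in Y$ differs from $b$ and has both children in $Y$, so it satisfies the second. ∎

*Proof of Theorem 3.* Let $d$ be the modal depth of $\mathsf{In}_E$, and put

$$\varphi_E:=\Diamond\forall x\Big(\bigwedge_{i=0,1}\Box\exists y\bigwedge_{k=0}^{d+1}\Box^k\big(Q_i(x)\leftrightarrow Q(y)\big)\ \wedge\ \Diamond\forall x\,\Diamond\forall y\,\mathsf{In}_E(x,y)\Big).$$

If $L(E)=\{0,1\}^*$, then $\varphi_E$ holds in the standard model, by Lemma 5 and the choice $y=xi$. That model is reflexive and serial.

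Conversely, suppose that $\varphi_E$ holds. Let $w_1$ witness the outer diamond, and let $w_2$ be a successor of $w_1$ satisfying $\forall x\Diamond\forall y\,\mathsf{In}_E(x,y)$. For each $a$ and $i$, let $s_i(a)$ be a witness for $\exists y$ at $w_2$. Fix $a$, and a successor $w_3$ of $w_2$ satisfying $\forall y\,\mathsf{In}_E(a,y)$. Lemma 4 applies at $w_3$ with $D_0=D$, and shows that every word belongs to $L(E)$. ∎

### A.5 Increasing Domains and Equality

*Proof of Proposition 2.* For hardness, replace the displayed $\Box\exists y$ in $\varphi_E$ by $\exists y\Box$. The maps $s_i$ are then defined on the local domain of $w_1$ and take values in it. The proof above applies with this set as $D_0$.

For membership, let $\varphi$ have modal depth $d$, and take fresh unary predicates $E_0,\dots,E_d$. At modal depth $k$, make the following replacements recursively:

- $\exists x\psi$ becomes $\exists x(E_k(x)\wedge\psi)$;
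- a loose $\forall x\psi$ becomes $\forall x(E_k(x)\to\psi)$;
- a maximal block $\forall\bar z\Diamond\psi$ becomes $\forall\bar z\Diamond(\bigwedge_jE_k(z_j)\to\psi)$.

Conjoin $\exists xE_0(x)$, the atom $E_0(z)$ for each free variable $z$, and

$$\bigwedge_{k<d}\Box^k\forall x\big(E_k(x)\to\Box(E_k(x)\wedge E_{k+1}(x))\big).$$

The result is shielded. Under either semantics, models can be unravelled into trees of depth at most $d$.

Given an increasing-domain tree model of $\varphi$, take the union of its domains. At depths $k$ and $k+1$, interpret $E_k$ as the local domain of the ancestor at depth $k$. This satisfies the translation. For blocks, note that local domains are non-empty, so a true block provides a successor, which serves for tuples outside $E_k$.

Conversely, in a tree model of the translation, take $E_k$ as the local domain at depth $k$. These domains are non-empty and increasing. Induction on subformulas gives $\varphi$, using for blocks that $E_k$ persists to depth $k+1$. Theorem 2 now applies. ∎

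*Proof of Proposition 3.* It is undecidable whether a finite set of dominoes tiles $\mathbb N^2$ [2, 3]. Use a unary predicate for each domino. Let the quantifier-free formula $\mathsf{tile}(x,y,z)$ say that each of $x,y,z$ carries exactly one domino, and that those of $y$ and $z$ fit to the right of and above that of $x$. Put

$$
\begin{aligned}
\theta:={}&\mathsf{tile}(x,y,z)\wedge\Box\big(P(x)\to H(y)\wedge V(z)\big)\\
&\wedge\Diamond\forall v\big(P(y)\wedge(V(v)\to v=u)\big)\wedge\Diamond\forall v\big(P(z)\wedge(H(v)\to v=u)\big),
\end{aligned}
$$

and consider $\Diamond\forall x(\Diamond\Diamond\Diamond\top\wedge\Box\exists y\,\Box\exists z\,\Box\exists u\,\theta)$.

If this sentence holds, fix a path of three steps from a witness of the outer diamond. Choosing witnesses along it gives functions $f,g,h$ such that $\theta$ holds at the last world for $(x,y,z,u)=(a,f(a),g(a),h(a))$, for all $a$.

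The first diamond for $a$ gives a world where $P(f(a))$ holds. By the box for $f(a)$, so does $V(g(f(a)))$. Hence $g(f(a))=h(a)$. The second diamond likewise gives $f(g(a))=h(a)$. So $f$ and $g$ commute, and placing the domino of $f^m(g^n(a))$ at $(m,n)$ gives a tiling.

Conversely, given a tiling, let $D=W=\mathbb N^2$ and let every world see every world. Interpret the dominoes by the tiling at all worlds. At world $b$, put $P=\{b\}$, $H=\{b+(1,0)\}$ and $V=\{b+(0,1)\}$. The sentence holds with $y=x+(1,0)$, $z=x+(0,1)$ and $u=x+(1,1)$. ∎

The standard translation and unravelling used in this appendix are as in [1].
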